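\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Four Observations Characterise Independence in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four observations are known to be enough for a rank characterisation of
independence between two real random variables. We prove that this number does
not grow with the dimension. Random vectors $X\in\R^p$ and $Y\in\R^q$ are
independent if and only if the coordinatewise rank patterns of $X$ and of $Y$
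in a sample of size four are independent. The joint law is arbitrary, and four
cannot be replaced by three. For mutual independence, much less than the full
pattern is needed. Variables $Z_1,\ldots,Z_d$, each taking values in the real
line or in a finite tree, are mutually independent if and only if the number
of coordinates that separate the first two observations from the last two,
with unresolved cases decided at random, is binomial with parameters $d$ and
$1/3$. This follows from a sum-of-squares identity for a $d$-variate
Bergsma--Dassios sign covariance. Both characterisations come with polynomial
stability bounds. They give a permutation test that is consistent against all
alternatives, a four-point criterion for quasirandomness of permutations of
any dimension, and a higher-order form of the Bandelt--Dress bound for
phylogenetic trees.
\end{abstract}

\section{Introduction}

How many observations must be ranked together before every form of dependence
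becomes visible? For two real variables the answer is four.
Hoeffding~\cite{Hoeffding} used five observations, and
Yanagimoto~\cite{Yanagimoto} reduced the number to four under continuity
assumptions. Kr\'al' and Pikhurko~\cite{KP} proved the corresponding statement
for permutations, answering a question of Graham, and gave an example showing
that three are not enough. Bergsma and Dassios~\cite{BD14} introduced the
four-sample sign covariance $\tau^*$ and conjectured that it vanishes only
under independence. Drton, Han, and Shi~\cite{DHS} treated continuous margins.
Gr\"unewald and Huang~\cite{GH} proved the conjecture for all bivariate laws by
way of a quartet covariance for pairs of labelled trees, and Bergsma and
Dassios~\cite{BD26} then gave an exact nonnegative decomposition that allows
ties.

All of these results concern two coordinates. For random vectors, Weihs, Drton,
and Meinshausen~\cite{WDM} studied measures based on coordinatewise ranks.
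Their version of Hoeffding's $D$ uses five observations and is consistent for
laws with continuous densities, but not for all laws. Their version of the
Blum--Kiefer--Rosenblatt functional~\cite{BKR} is always consistent, but the
order of its kernel grows with the dimension. Of their two four-sample
extensions of $\tau^*$, one was shown to be inconsistent and consistency of the
other was conjectured. Projection averaging~\cite{KBW,BD26} and centre-outward
ranks~\cite{SHDH} lead to consistent procedures, but these use Euclidean
geometry and are not invariant under increasing transformations of the
individual coordinates.

\medskip
\noindent\textbf{Main statistical results.}
Theorem~\ref{thm:vectors} states that, for all $p,q\ge1$ and every law of
$(X,Y)$ on $\R^p\times\R^q$, independence of the two four-point rank patterns
implies independence of $X$ and $Y$. The coordinates within each vector may be
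dependent in any way, and atoms and singular components are allowed. Since the
number four does not involve $p$ or $q$, the result also applies to stochastic
processes.

Theorem~\ref{thm:mutual} concerns mutual independence of $d$ variables with
values in the line or in finite trees. It introduces a four-sample coefficient
$\tau^*_A$ for each set $A$ of coordinates. When $|A|=2$, this is the
Bergsma--Dassios coefficient on the line and a multiple of the quartet
covariance of~\cite{GH} on trees. We prove that $\tau^*_A>0$ whenever $A$ is a
minimal dependent set. As a result, mutual independence is equivalent to $d-1$
linear equations, which together say that one count has a binomial law.

Both theorems bound the distribution-function discrepancy by a power of the
four-sample discrepancy. For $d\ge3$ they characterise independence by finite
systems of equations. We do not claim that the mean of one kernel of order four
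does so.

The proof of Theorem~\ref{thm:mutual} moves every coordinate to a circle by a
random planar embedding and evaluates the resulting functional exactly. Random
planar embeddings were used by Pachter~\cite{Pachter}, who cut the circle at a
common leaf. We leave it uncut, which allows any number of trees to be treated
together. For two coordinates, nonnegativity of the circular functional was
proved by Chan et al.~\cite{Chan} using flag algebras. Organising dependence by
subsets of coordinates goes back to Deheuvels~\cite{Deheuvels} and also
underlies distance multivariance~\cite{BKS}.

The proof of Theorem~\ref{thm:vectors} is an induction on the dimension. Once
all proper subfamilies of coordinates satisfy the required independence, the
$X$- and $Y$-parts of the observations can be regrouped so that a squared
discrepancy fits into four of them. This controls the discrepancy only on boxes
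spanned by two sample points. The Erd\H os--Szekeres theorem shows that these
boxes suffice. The latter step extends a lemma of~\cite{Chan} on the uniform
measure in the plane to arbitrary reference measures and dimensions.

Section~\ref{sec:framework} fixes notation and constructs the circular
representation. Section~\ref{sec:sos} proves the sum-of-squares identity and two
discrepancy bounds. Section~\ref{sec:consequences} proves the two
characterisations and their corollaries.

\section{Rank pattern and quartet framework}
\label{sec:framework}

Subscripts denote coordinates, and superscripts denote independent copies. We
write $[d]=\{1,\ldots,d\}$, and $\TV$ is the largest difference between the
probabilities that two laws assign to an event. Inequalities between vectors
are coordinatewise. The positive constants $c$ and $C$, and the constants in
$O(\cdot)$, depend only on the total number $d$ of coordinates unless stated
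otherwise. They may change from line to line.

The \emph{four-point rank pattern} of a random vector $X\in\R^p$ is
\[
 \pi_X:=\bigl(\sgn(X_i^j-X_i^k):i\in[p],\ j,k\in[4]\bigr).
\]
For four independent copies of $(X,Y)$, put
\begin{align*}
 \varepsilon(X,Y)&:=\TV\bigl(\mathcal L(\pi_X,\pi_Y),\,
 \mathcal L(\pi_X)\otimes\mathcal L(\pi_Y)\bigr),\\
 \delta(X,Y)&:=\sup_{x,y}\,
 \bigl|\Pr(X\le x,Y\le y)-\Pr(X\le x)\Pr(Y\le y)\bigr|.
\end{align*}
Deleting coordinates of $X$ or $Y$ cannot increase $\varepsilon$.

A \emph{quartet space} is either $\R$ or the vertex set of a finite tree. Its
\emph{sides} are the whole space together with, respectively, the open and
closed half-lines or the components obtained by deleting an edge. Four points
$z^1,\ldots,z^4$ \emph{display} the pairing $12\mid34$ if some side contains
$z^1,z^2$ and neither of $z^3,z^4$. The other two pairings are treated in the
same way. At most one pairing is displayed. Define
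\[
 a(z^1,z^2,z^3,z^4):=
 \begin{cases}
 \phantom{-}2/3&\text{if $12\mid34$ is displayed},\\
 -1/3&\text{if $13\mid24$ or $14\mid23$ is displayed},\\
 \phantom{-}0&\text{if no pairing is displayed}.
 \end{cases}
\]

Let $Z=(Z_1,\ldots,Z_d)$, where each $Z_i$ takes values in its own quartet
space. For nonempty $A\subseteq[d]$, define the \emph{joint sign covariance}
\begin{equation}\label{eq:tauA}
 \tau^*_A:=3\,\E\prod_{i\in A}a(Z_i^1,Z_i^2,Z_i^3,Z_i^4),
 \qquad
 t_k:=\sum_{|A|=k}\tau^*_A .
\end{equation}
By exchangeability, $\tau^*_A=0$ if $|A|=1$. If $|A|=2$, averaging over the
three pairings shows that $\tau^*_A$ is $2/3$ times the probability that both
coordinates display the same pairing, minus $1/3$ times the probability that
they display different pairings. This is the unnormalised $\tau^*$ on the line
and $2/3$ times the quartet covariance of~\cite{GH} on trees.

Assign to each coordinate its displayed pairing. If it displays none, assign a
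uniformly random pairing, independently for different coordinates. Let $\xi_i$
indicate that coordinate $i$ receives $12\mid34$, and put
\[
 N:=\xi_1+\cdots+\xi_d .
\]
Given the four observations, the $\xi_i$ are independent with means
$1/3+a(Z_i^1,\ldots,Z_i^4)$. Finally, let
\[
 \delta(Z):=\sup_{H_1,\ldots,H_d}
 \Bigl|\Pr(Z_1\in H_1,\ldots,Z_d\in H_d)-\prod_{i=1}^d\Pr(Z_i\in H_i)\Bigr|,
\]
where $H_i$ ranges over the sides of the $i$th space. In a finite tree, the
indicator of a vertex is one minus the sum of the indicators of its branches.
Hence $\delta(Z)=0$ is equivalent to mutual independence in both kinds of
space.

Let $\T=\R/\mathbb Z$. For distinct $x^1,\ldots,x^4\in\T$, set
$\omega(x^1,\ldots,x^4)=1$ if $x^3$ and $x^4$ lie in the same component of
$\T\setminus\{x^1,x^2\}$, and $\omega=-1$ otherwise. We count $\T$ itself as an
arc.

\begin{lemma}[Circular representation]\label{lem:circle}
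Let $Z$ take values in a quartet space, and let $W$ be uniform on $(0,1)$.
There are a random element $\theta$, with $\theta,Z,W$ independent, and a
variable $U=\Phi_\theta(Z,W)\in\T$ with the following properties.
\begin{enumerate}
\item[(i)] Given $\theta$, the variable $U$ is uniform on $\T$.
\item[(ii)] Given $\theta$, for every side $H$ there is an arc $J$ such that
$\{Z\in H\}=\{U\in J\}$ almost surely.
\item[(iii)] If $U^j=\Phi_\theta(Z^j,W^j)$ for four independent copies of
$(Z,W)$ and one common $\theta$, then
\[
 \E\bigl[\omega(U^1,\ldots,U^4)\mid Z^1,\ldots,Z^4\bigr]
 =\tfrac13+a(Z^1,\ldots,Z^4).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first define a random total order on the pairs $(z,w)$. In a finite tree,
choose a root and give the other vertices $v$ independent uniform labels
$\theta_v\in(0,1)$. If $v_0,v_1,\ldots,v_m=z$ is the path from the root to $z$,
encode $(z,w)$ by $(\theta_{v_1},\ldots,\theta_{v_m},w)$, and order the codes
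lexicographically. The pairs whose first entry descends from a given vertex
form an interval.

On $\R$, take independent uniform labels $\theta_z$ at the atoms of $Z$, and
put $\theta_z=1/2$ elsewhere. For $z<z'$, let $(z,w)$ precede $(z',w')$ exactly
when $w<\theta_z$. Pairs with the same first entry are ordered by $w$. Thus the
pairs with $w<\theta_z$ come first, by increasing $z$, and the others follow by
decreasing $z$. Every upper half-line corresponds to an interval.

In both cases, let $U$ be the conditional probability, given $\theta,Z,W$, that
an independent copy of $(Z,W)$ precedes $(Z,W)$. Ties in the order have
probability zero, so exchangeability gives $\E[U^k\mid\theta]=1/(k+1)$ for all
$k$. This proves (i). Moreover, the $U$-values of independent copies almost
surely reproduce the order. An interval of the order therefore corresponds to
an arc, as does its complement. This proves (ii).

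For (iii), consider first a finite tree and fix $Z^1,\ldots,Z^4$. If
$12\mid34$ is displayed, one of its pairs is consecutive in the order, so
$\omega=1$. Suppose another pairing is displayed. One of its pairs lies below
the separating edge and is consecutive. The order within this pair is decided
by two independent uniform labels that affect no other comparison. Reversing
it changes the sign of $\omega$, so the conditional mean is zero.

If no pairing is displayed, direct each edge towards the side containing at
least three observations, and take a sink $v$. Each branch at $v$ contains at
most one observation. The cyclic order of the observations is then that of
four points of $\T$. These are $W^j$ for an observation at $v$, the label
$\theta_{v'}$ for an observation in the branch of a child $v'$, and $0$ for an
observation in the branch containing the root. At most one point is fixed at
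$0$, and the others are independent and uniform. All six cyclic orders are
therefore equally likely, and the mean of $\omega$ is $1/3$.

On $\R$, the order induced on four observations has the same law as for the
finite path through their values, rooted at the smallest value. Indeed, almost
surely a non-atom carries only one observation, and then only
$\Pr(W<\theta_z)=1/2$ is relevant. Thus (iii) holds on $\R$ as well.
\end{proof}

\section{Sum-of-squares identity and discrepancy bounds}
\label{sec:sos}

Let $\mu$ be a probability measure on $\T^d$ with uniform one-dimensional
margins, where $d\ge2$. Write $\mu_J$ for its marginal on $J\subseteq[d]$ and
$\lambda$ for Lebesgue measure in any dimension. Put
\[
 \delta^\circ(\mu):=\sup_B|\mu(B)-\lambda(B)|,
 \qquad
 \eta(\mu):=\max_{\varnothing\ne J\subsetneq[d]}\delta^\circ(\mu_J),
\]
where $B$ ranges over products of arcs. Thus $\eta(\mu)=0$ exactly when every
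$d-1$ coordinates are independent.

\begin{lemma}\label{lem:integration}
For $i\in[d]$, let $p_i$ be a real number and let $q_i:\T\to\R$ have Lebesgue
mean zero. Suppose that $|p_i|$, $\sup|q_i|$, and the total variation of $q_i$
are bounded by an absolute constant. Then
\[
 \int\prod_{i=1}^d\bigl(p_i+q_i(x_i)\bigr)\,d\mu
 =\prod_{i=1}^dp_i+\int\prod_{i=1}^dq_i(x_i)\,d\mu+O(\eta(\mu)).
\]
\end{lemma}

\begin{proof}
Expand the product. Each remaining term is a bounded multiple of
$\int\prod_{i\in J}q_i\,d(\mu_J-\lambda)$ for a nonempty proper subset $J$.
Outside a countable set, $q_i(x)=q_i(0+)+\int\one\{x>t\}\,dq_i(t)$ on $(0,1)$.
Hence $\prod_{i\in J}q_i$ is a mixture, of bounded total absolute weight, of
indicators of products of arcs. Its integral is $O(\delta^\circ(\mu_J))$.
\end{proof}

Let $s$ be the odd function on $\T$ given by $s(t)=1-2t$ for $0<t<1$ and
$s(0)=0$. Direct integration gives, for $0<t<1$,
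\begin{equation}\label{eq:K}
 K(t):=\int_\T s(r)s(r+t)\,dr=\tfrac13-2t(1-t),
 \qquad s(t)^2=\tfrac13+2K(t).
\end{equation}
The function $K$ is even and has mean zero. Define
\begin{align*}
 V(r)&:=\int\prod_{i=1}^ds(r_i-x_i)\,d\mu(x),\\
 G(r,r')&:=\int\prod_{i=1}^d\bigl(s(x_i-r'_i)+s(r_i-x_i)\bigr)\,d\mu(x),
\end{align*}
and the three nonnegative functionals
\[
 R(\mu):=\int V^2\,d\lambda,\qquad
 D(\mu):=\int V^2\,d\mu,\qquad
 M(\mu):=\iint G^2\,d\mu\,d\mu .
\]
For a function $f$ of at most four points of $\T$, write
\[
 \langle f\rangle_\mu:=\E\prod_{i=1}^df(x_i^1,x_i^2,x_i^3,x_i^4),
\]
where $x^1,\ldots,x^4$ are independent with law $\mu$.

\begin{theorem}\label{thm:sos}
With $\kappa_d:=2^d-2+4(-1)^d$,
\begin{equation}\label{eq:sos}
 \bigl\langle\omega-\tfrac13\bigr\rangle_\mu
 =M(\mu)+2D(\mu)+\kappa_dR(\mu)+O(\eta(\mu)).
\end{equation}
In particular, the identity is exact when every $d-1$ coordinates are
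independent. For all $d\ge2$ we have $\kappa_d\ge2$.
\end{theorem}

\begin{proof}
We omit $\mu$ from the notation and write $\approx$ for equality up to
$O(\eta)$. For distinct points $x^1,\ldots,x^4$ of one circle, put
\[
 s_{jk}:=s(x^k-x^j),\qquad K_{jk}:=K(x^k-x^j),\qquad
 g_j:=s_{2j}+s_{j1}\quad(j=3,4).
\]
Then $\int s_{13}s_{23}\,dx^3=K_{12}$, and Fubini's theorem gives
\begin{equation}\label{eq:three}
 \langle K_{jk}\rangle=R\quad(j\ne k),\qquad
 \langle s_{13}s_{23}\rangle=D,\qquad
 \langle g_3g_4\rangle=M.
\end{equation}

The sum $s_{12}+s_{2j}+s_{j1}=s_{12}+g_j$ is $1$ or $-1$ according to the
orientation of $(x^1,x^2,x^j)$. Therefore $\omega=(s_{12}+g_3)(s_{12}+g_4)$.
With $w_j:=2K_{12}+s_{12}g_j$, equation~\eqref{eq:K} yields
\[
 \omega-\tfrac13=w_4+(s_{12}+g_4)g_3 .
\]
The function $g_j$ has Lebesgue mean zero in $x^j$. Applying
Lemma~\ref{lem:integration} first to the third observation and then to the
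fourth, we obtain
\[
 \langle\omega-\tfrac13\rangle
 \approx\langle w_4\rangle+\langle s_{12}g_3+g_3g_4\rangle
 \approx\langle w_4\rangle+\langle s_{12}g_3\rangle+M .
\]
The same lemma gives $\langle w_3\rangle\approx2^dR+\langle s_{12}g_3\rangle$.
Since $\langle w_3\rangle=\langle w_4\rangle$,
\begin{equation}\label{eq:reduction}
 \langle\omega-\tfrac13\rangle\approx M+2\langle w_3\rangle-2^dR .
\end{equation}

To evaluate $\langle w_3\rangle$, expand $(s_{12}+s_{23}+s_{31})^2=1$ and use
\eqref{eq:K}. The result is $s_{12}g_3=s_{13}s_{23}-K_{12}-K_{13}-K_{23}$, so
\[
 w_3=s_{13}s_{23}+K_{12}-K_{13}-K_{23}.
\]
Apply Lemma~\ref{lem:integration} to the first observation, with constant part
$-K_{23}$, and then to the second, with constant part $-K_{13}$. This gives
\[
 \langle w_3\rangle\approx2(-1)^dR+\langle s_{13}s_{23}+K_{12}\rangle .
\]
Finally, $f:=s_{13}s_{23}-K_{12}$ has mean zero in $x^3$. Two more applications
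of the lemma give
\[
 \langle s_{13}s_{23}+K_{12}\rangle=\langle2K_{12}+f\rangle
 \approx2^dR+\langle f\rangle,
 \qquad
 D=\langle K_{12}+f\rangle\approx R+\langle f\rangle .
\]
Hence $\langle w_3\rangle\approx D+(2^d-1+2(-1)^d)R$. Substitution into
\eqref{eq:reduction} proves \eqref{eq:sos}. The last assertion follows from
$\kappa_2=6$ and $\kappa_d\ge2^d-6$.
\end{proof}

\begin{lemma}\label{lem:discrepancy}
We have $\delta^\circ(\mu)\le C\bigl(R(\mu)^{1/(d+2)}+\eta(\mu)\bigr)$.
\end{lemma}

\begin{proof}
If $J$ is the positively oriented arc from $u$ to $v$, then almost everywhere
\[
 \one_J(x)=\lambda(J)+\tfrac12\bigl(s(v-x)-s(u-x)\bigr).
\]
By Lemma~\ref{lem:integration}, $\mu(B)-\lambda(B)$ differs by $O(\eta)$ from
$2^{-d}$ times a signed sum of the values of $V$ at the $2^d$ corners of $B$.
Thus $\delta^\circ(\mu)\le\sup|V|+O(\eta)$.

A shift by $t\in[0,1/2]$ changes $s$ by at most $4t$ in $L^1(\T)$. Since
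$|s|\le1$ and the margins are uniform, $V$ is $4$-Lipschitz in each coordinate.
If $|V(r)|=v$, then $|V|\ge v/2$ on the cube of side $v/(4d)$ centred at $r$.
Consequently $R\ge(v/(4d))^dv^2/4$, which proves the lemma.
\end{proof}

The last result of this section is needed for random vectors, where the
reference measure need not be uniform and may be singular. A \emph{box} is a
product of intervals, and $B(z,z')$ denotes the closed box with opposite
corners $z$ and $z'$. Boundaries of boxes are null for the measures below.

\begin{lemma}[Boxes spanned by two observations]\label{lem:boxes}
There are $\alpha,\beta\in(0,1)$, depending only on $d$, with the following
property. Let $P$ and $P_0$ be probability measures on $[0,1]^d$ with uniform
one-dimensional margins. Put $\sigma:=P-P_0$ and
$\Delta:=(2d)^{-1}\sup_B|\sigma(B)|$, the supremum being over boxes. If
$Z^1,Z^2$ are independent with law $P$, then
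\[
 \Pr\Bigl\{\sigma\bigl(B(Z^1,Z^2)\bigr)\ge\tfrac\beta4\Delta^{1/\alpha}\Bigr\}
 \ge\tfrac\beta2\Delta^{2/\alpha}.
\]
\end{lemma}

\begin{proof}
The Erd\H os--Szekeres theorem~\cite{ES} states that every sequence of $k^2+1$
distinct numbers has a monotone subsequence of length $k+1$. Take
$n=2^{2^{d-1}}+1$ points with no ties in any coordinate. Sort them by the first
coordinate and apply the theorem successively to the other $d-1$ coordinates.
Three points remain, one of which lies in the box spanned by the other two.

Put $\beta=n^{-3}$, and let $\nu$ be any law with atomless margins. A union
bound over ordered triples in a sample of size $n$ gives
$\E\,\nu(B(U^1,U^2))\ge\beta$ for independent $U^1,U^2\sim\nu$. Hence
\begin{equation}\label{eq:ES}
 \Pr\bigl\{\nu(B(U^1,U^2))\ge\beta/2\bigr\}\ge\beta/2 .
\end{equation}
Choose $\alpha>0$ so small that $(2d)^\alpha(1-\beta/2)^{1-\alpha}\le1-\beta/4$.

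We may assume $\Delta>0$. The complement of a box inside a larger box is a
union of at most $2d$ boxes with disjoint interiors. As $\sigma$ has total mass
zero, it follows that $\sup_B\sigma(B)\ge\Delta$. Therefore
\[
 \Lambda:=\sup_{B:\,P(B)>0}\frac{\sigma(B)}{P(B)^{1-\alpha}}\ge\Delta .
\]
The ratio is at most $P(B)^\alpha$, because $\sigma\le P$. Both $P(B)$ and
$\sigma(B)$ depend continuously on the corners, so a closed box $B_*$ attains
the supremum. It satisfies
\[
 P(B_*)\ge\Delta^{1/\alpha},\qquad
 \sigma(B_*)=\Lambda P(B_*)^{1-\alpha}\ge\Delta^{1/\alpha}.
\]
Let $B\subseteq B_*$ be a box with $P(B)\ge(\beta/2)P(B_*)$, and divide
$B_*\setminus B$ into at most $2d$ boxes $B_j$. Maximality and concavity give
\[
 \sum_j\sigma(B_j)\le\Lambda\sum_jP(B_j)^{1-\alpha}
 \le\Lambda(2d)^\alpha\bigl(P(B_*)-P(B)\bigr)^{1-\alpha}
 \le(1-\beta/4)\,\sigma(B_*).
\]
Thus $\sigma(B)\ge(\beta/4)\Delta^{1/\alpha}$. By \eqref{eq:ES} with
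$\nu=P(\,\cdot\mid B_*)$, the box $B(Z^1,Z^2)$ has the required properties with
probability at least $P(B_*)^2\beta/2$.
\end{proof}

\section{Statistical and combinatorial consequences}
\label{sec:consequences}

\subsection{Mutual independence from quartets}

\begin{theorem}\label{thm:mutual}
Let $d\ge2$, and let $Z_1,\ldots,Z_d$ take values in quartet spaces, with an
arbitrary joint law.
\begin{enumerate}
\item[(i)] If every $d-1$ of the variables are mutually independent, then
$\tau^*_{[d]}\ge c\,\delta(Z)^{d+2}$.
\item[(ii)] With $\gamma:=\TV(\mathcal L(N),\Bin(d,1/3))$,
\[
 c\,\gamma\le\delta(Z)\le C\gamma^{6/(d+2)!}.
\]
\item[(iii)] The following are equivalent: the variables are mutually
independent; $\tau^*_A=0$ for all nonempty $A$; $t_2=\cdots=t_d=0$; and
$N\sim\Bin(d,1/3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:circle} to each coordinate, using independent
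$\theta_1,\ldots,\theta_d$ and independent auxiliary uniform variables. Let
$\mu$ be the conditional law of $(U_1,\ldots,U_d)$ given
$(\theta_1,\ldots,\theta_d)$. It is a random measure on $\T^d$ with uniform
margins. Part (ii) of that lemma gives
\begin{equation}\label{eq:domination}
 \delta(Z)\le\delta^\circ(\mu)\quad\text{almost surely}.
\end{equation}
Given the four copies of $Z$, the randomisations in different coordinates are
independent. Part (iii) of the lemma and Theorem~\ref{thm:sos} therefore give,
for $|A|\ge2$,
\begin{equation}\label{eq:transfer}
 \tau^*_A=3\,\E\bigl\langle\omega-\tfrac13\bigr\rangle_{\mu_A}
 \ge6\,\E R(\mu_A)-C\,\E\eta(\mu_A).
\end{equation}

Under the hypothesis of (i), $\eta(\mu)=0$ almost surely. The assertion follows
from \eqref{eq:domination}, \eqref{eq:transfer}, and
Lemma~\ref{lem:discrepancy}.

For (ii), put $m_k:=\sum_{|A|=k}\E\delta^\circ(\mu_A)$. Then $m_1=0$ and
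$m_k\le C$. If $|A|=k$, then $\eta(\mu_A)$ is at most the sum of
$\delta^\circ(\mu_J)$ over the subsets $J\subset A$ of size $k-1$. Summing
\eqref{eq:transfer} gives
\[
 6\sum_{|A|=k}\E R(\mu_A)\le t_k+Cm_{k-1}.
\]
Lemma~\ref{lem:discrepancy} and Jensen's inequality now imply
\begin{equation}\label{eq:recursion}
 m_k\le C\bigl(|t_k|+m_{k-1}\bigr)^{1/(k+2)}\qquad(2\le k\le d).
\end{equation}
The numbers $t_k$ are determined by the law of $N$, since
\begin{equation}\label{eq:generating}
 \E\bigl[(1+\tfrac23w)^N(1-\tfrac13w)^{d-N}\bigr]
 =\E\prod_{i=1}^d\bigl(1+w(\xi_i-\tfrac13)\bigr)
 =1+\frac13\sum_{k=2}^dt_kw^k .
\end{equation}
For a binomial variable the left side equals $1$. Comparing coefficients gives
$|t_k|\le C\gamma$. Iteration of \eqref{eq:recursion}, together with
$\delta(Z)\le m_d$, proves the upper bound in (ii).

For the lower bound, fix three points of a quartet space, and let $v$ be their
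median. A fourth point is paired with one of them in a displayed pairing
exactly when the two lie in the same component after $v$ is deleted. Hence, as
a function of any one argument, $a$ is a linear combination of at most three
indicators of sides, with coefficients bounded by one. In \eqref{eq:tauA},
replace the law of $Z$ by the product of its margins, one observation at a
time. Each replacement changes the value by $O(\delta(Z))$, and the final value
is zero. Thus
\begin{equation}\label{eq:counting}
 |\tau^*_A|\le C\,\delta\bigl((Z_i)_{i\in A}\bigr)\le C\,\delta(Z).
\end{equation}
Each probability $\Pr(N=j)$ is its binomial value plus a fixed linear
combination of the $\tau^*_A$. Therefore $\gamma\le C\delta(Z)$.

Finally, independence implies that all $\tau^*_A$ vanish, and hence that all
$t_k$ vanish. The latter condition implies $m_d=0$ by \eqref{eq:recursion}, and
so implies independence. Together with (ii), this proves (iii).
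\end{proof}

For example, let $Z_1,Z_2$ be independent fair bits and let $Z_3$ be their sum
modulo two. All pairwise coefficients vanish. The product in \eqref{eq:tauA}
for $A=[3]$ is nonzero only when the four observations are distinct. This has
probability $3/32$, and the product is then $2/27$. Thus $\tau^*_{[3]}=1/48$.

Theorem~\ref{thm:mutual} also applies to deterministic structures on a common
set of $n$ labels. Given $d$ linear orders or $d$ labelled trees, draw a label
uniformly and let $Z_i$ be its position in the $i$th structure. We call a
sequence of such families \emph{asymptotically independent} if $\delta(Z)\to0$
as $n\to\infty$. A family of $d$ linear orders is a $d$-dimensional permutation
in the sense of~\cite{BorgaLin}.

\begin{corollary}\label{cor:combinatorial}
Fix $d\ge2$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] For families of $d$ linear orders, $N$ converges in law to
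$\Bin(d,1/3)$ if and only if, for every $k$, the orders induced on $k$ random
labels are asymptotically independent and uniform.
\item[(ii)] Consider families of $d$ binary phylogenetic trees in which every
$d-1$ trees are asymptotically independent. The proportion of four-sets on
which all $d$ trees display the same quartet is at least $3^{1-d}-o(1)$. It
tends to $3^{1-d}$ if and only if the whole family is asymptotically
independent.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), convergence of $N$ gives $\delta(Z)\to0$. With $k-1$ observations
fixed, a prescribed pattern confines the remaining observation to a box.
Replacing the law of $Z$ by the product of its margins in each observation thus
changes a pattern probability by $O(k\delta(Z))$. Ties have vanishing
probability, so the limit is uniform. The converse follows from the case $k=4$.

For (ii), four draws repeat a label with probability $O(1/n)$. The proportion
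in question is therefore
\[
 3\Pr(N=d)+O(1/n)=3^{1-d}+\sum_{|A|\ge2}3^{|A|-d}\tau^*_A+O(1/n).
\]
By \eqref{eq:counting}, $\tau^*_A\to0$ for all proper subsets $A$. Then
\eqref{eq:recursion} gives $m_{d-1}\to0$, and \eqref{eq:transfer} gives
$\tau^*_{[d]}\ge-o(1)$. By \eqref{eq:recursion} and \eqref{eq:counting},
$\tau^*_{[d]}\to0$ if and only if $\delta(Z)\to0$.
\end{proof}

Part (i) extends the theorem of Kr\'al' and Pikhurko to every dimension. For
$d=2$ the hypothesis of part (ii) is automatic, and its inequality is the bound
conjectured by Bandelt and Dress~\cite{BandeltDress} and proved
in~\cite{Pachter,GH}.

\subsection{Independence of random vectors}

\begin{theorem}\label{thm:vectors}
Let $X\in\R^p$ and $Y\in\R^q$ have an arbitrary joint law. Then $X$ and $Y$ are
independent if and only if $\pi_X$ and $\pi_Y$ are independent. More precisely,
there are constants $c,C>0$, depending only on $d=p+q$, such that
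\begin{equation}\label{eq:main}
 c\,\varepsilon(X,Y)\le\delta(X,Y)\le C\,\varepsilon(X,Y)^c .
\end{equation}
For all $p,q\ge1$, the characterisation fails if four observations are replaced
by three.
\end{theorem}

\begin{proof}
With three observations fixed, a prescribed pattern confines the fourth to a
box. The joint law and the product of the laws of $X$ and $Y$ differ by at most
$2^d\delta(X,Y)$ on any box. Replacing one law by the other in each observation
gives the first inequality in \eqref{eq:main}.

We prove the second inequality by induction on $d$. Write
$\varepsilon=\varepsilon(X,Y)$. If $p=q=1$, then $\tau^*_{[2]}$ is a covariance
of bounded functions of $\pi_X$ and $\pi_Y$, so $\tau^*_{[2]}\le C\varepsilon$.
Theorem~\ref{thm:mutual}(i) gives $\delta(X,Y)\le C\varepsilon^{1/4}$. From now
on, $d\ge3$.

\smallskip
\emph{Removing ties.}
Replace each coordinate $Z_i$ of $Z=(X,Y)$, with distribution function $F_i$,
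by its distributional transform~\cite{Rueschendorf}
\[
 \widetilde Z_i:=F_i(Z_i-)+W_i\bigl(F_i(Z_i)-F_i(Z_i-)\bigr),
\]
where the $W_i$ are independent uniform variables, independent of $Z$. Each
$\widetilde Z_i$ is uniform, and $\{Z_i\le z\}=\{\widetilde Z_i\le F_i(z)\}$
almost surely. Thus $\delta$ does not decrease. The new patterns arise from
$\pi_X$ and $\pi_Y$ by independent random tie-breaking, so $\varepsilon$ does
not increase. We may therefore assume that all one-dimensional margins are
uniform on $[0,1]$.

Let $P$ be the law of $(X,Y)$, let $P_0$ be the product of the laws of $X$ and
$Y$, and put $\sigma=P-P_0$. Write $F,F_0$ for their distribution functions and
$S=F-F_0$. Let $I$ and $I'$ be the sets of $X$- and $Y$-coordinates. By the
induction hypothesis,
\begin{equation}\label{eq:lower-order}
 \eta:=\max_{J\subsetneq[d]}\sup_B|\sigma_J(B)|\le C\varepsilon^c ,
\end{equation}
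where $B$ ranges over boxes in the coordinates $J$. Here $\sigma_J=0$ if $J$ is
contained in $I$ or in $I'$.

\smallskip
\emph{A squared discrepancy from four observations.}
For $E\subseteq[d]$, let $\nu_E:=(P_0)_E\otimes(P_0)_{E^c}$, regarded as a
measure on $[0,1]^d$. We claim that
\begin{equation}\label{eq:key}
 \int S^2\,d\nu_E\le\zeta:=3\varepsilon+8\eta
 \qquad\text{for all }E\notin\{\varnothing,I,I',[d]\}.
\end{equation}
Since $\nu_E=\nu_{E^c}$, we may pass to the complement if necessary and assume
that $E$ is nonempty and contains neither $I$ nor $I'$. For $z^j=(x^j,y^j)$,
define
\begin{align*}
 \varphi(z^1,z^2,z^3,z^4)
 &:=\one\bigl\{z^1\le(z^3_E,z^4_{E^c}),\ z^2\le(z^3_E,z^4_{E^c})\bigr\},\\
 \psi(z^1,z^2,z^3,z^4)
 &:=\varphi\bigl(z^1,(x^2,y^3),(x^3,y^2),z^4\bigr).
\end{align*}
Both are indicators of events determined by the two rank patterns. Under
$P_0^4$ these patterns are independent and have the same marginal laws as under
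$P^4$. Moreover, $P_0^4$ is invariant under interchanging $y^2$ and $y^3$.
Consequently,
\begin{equation}\label{eq:first}
 \Bigl|\int\varphi\,dP^4-\int F_0^2\,d\nu_E\Bigr|\le\varepsilon,
 \qquad
 \Bigl|\int\psi\,dP^4-\int F_0^2\,d\nu_E\Bigr|\le\varepsilon .
\end{equation}

As a function of any one observation, each of $\varphi,\psi$ is the indicator
of a box. If only a proper subset of the coordinates of that observation is
used, changing its law from $P$ to $P_0$ changes the integral by at most
$\eta$. In $\varphi$, the third and fourth observations use only $E$ and $E^c$,
which are proper subsets. Hence
\begin{equation}\label{eq:second}
 \Bigl|\int\varphi\,dP^4-\int F^2\,d\nu_E\Bigr|\le2\eta .
\end{equation}
In $\psi$, the second, third, and fourth observations use, respectively,
\[
 I\cup(E\cap I'),\qquad(E\cap I)\cup I',\qquad E^c .
\]
All three sets are proper by the choice of $E$. We may thus replace $P^4$ by
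$P\otimes P_0^3$ at a cost of $3\eta$. The latter measure is also invariant
under interchanging $y^2$ and $y^3$, so
\[
 \int\psi\,d(P\otimes P_0^3)=\int\varphi\,d(P\otimes P_0^3)=\int FF_0\,d\nu_E .
\]
It follows that
\begin{equation}\label{eq:third}
 \Bigl|\int\psi\,dP^4-\int FF_0\,d\nu_E\Bigr|\le3\eta .
\end{equation}
Expanding $S^2=F^2-2FF_0+F_0^2$ and using
\eqref{eq:first}--\eqref{eq:third} proves \eqref{eq:key}.

\smallskip
\emph{Passing to boxes.}
If $\zeta>1$, then \eqref{eq:lower-order} bounds $\varepsilon$ away from zero,
and there is nothing to prove. Otherwise, let $m$ be a positive integer such
that $\rho:=1/m$ satisfies $\rho^{4d+6}\ge\zeta$. Divide $[0,1]^d$ into cubes
of side $\rho$, and call a cube $\Gamma$ \emph{heavy} if
$P(\Gamma)\ge\rho^{d+1}$. The other cubes have total $P$-mass at most $\rho$.

Let $z,z'$ lie in heavy cubes $\Gamma,\Gamma'$. A corner of $B(z,z')$ has the
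form $r=(z_E,z'_{E^c})$ and lies in the cube
$\Gamma''=\Gamma_E\times\Gamma'_{E^c}$. If $E\notin\{\varnothing,I,I',[d]\}$,
then
\[
 \nu_E(\Gamma'')\ge P_0(\Gamma)P_0(\Gamma')
 \ge P(\Gamma)^2P(\Gamma')^2\ge\rho^{4d+4}.
\]
If $E$ is one of the four exceptional sets, then the $X$-part and the $Y$-part
of $\Gamma''$ each come from a heavy cube. Hence $P_0(\Gamma'')\ge\rho^{2d+2}$.
Since $d\ge3$, a non-exceptional set $E_0$ exists, and
\[
 \nu_{E_0}(\Gamma'')\ge P_0(\Gamma'')^2\ge\rho^{4d+4}.
\]
In either case, \eqref{eq:key} shows that $|S|\le\rho$ somewhere on $\Gamma''$.
Uniformity of the margins makes $S$ $2$-Lipschitz in each coordinate, so
$|S(r)|\le(2d+1)\rho$. Summing over the corners gives
$|\sigma(B(z,z'))|\le2^d(2d+1)\rho$. We conclude that
\[
 \Pr\bigl\{|\sigma(B(Z^1,Z^2))|>2^d(2d+1)\rho\bigr\}\le2\rho .
\]

Compare this with Lemma~\ref{lem:boxes}. Either
$(\beta/2)\Delta^{2/\alpha}\le2\rho$ or
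$(\beta/4)\Delta^{1/\alpha}\le2^d(2d+1)\rho$. In both cases,
\[
 \delta(X,Y)\le2d\Delta\le C\rho^{\alpha/2}.
\]
If $\zeta=0$, let $m\to\infty$. If $\zeta>0$, take
$m=\lfloor\zeta^{-1/(4d+6)}\rfloor$. Together with \eqref{eq:lower-order}, this
completes the induction and proves \eqref{eq:main}.

\smallskip
\emph{Three observations.}
Kr\'al' and Pikhurko~\cite{KP} construct a non-uniform law on $[0,1]^2$, with
uniform margins, under which each three-point permutation has probability
$1/6$. Give $(X_1,Y_1)$ this law, and let all other coordinates be independent
and uniform. The three-point patterns of $X$ and $Y$ are independent, whereas
$X$ and $Y$ are not.
\end{proof}

\begin{corollary}\label{cor:processes}
Finitely many real-valued stochastic processes, with arbitrary index sets, are
mutually independent if and only if their four-point rank patterns are mutually
independent. In particular, this holds for random vectors of arbitrary
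dimensions.
\end{corollary}

\begin{proof}
Independence is determined by finite sets of coordinates, so it suffices to
treat vectors. The pattern of a concatenation is the list of the separate
patterns. Apply Theorem~\ref{thm:vectors} to each vector and the concatenation
of its predecessors.
\end{proof}

\subsection{A consistent four-point test}

Given $n\ge8$ independent copies of $(X,Y)$, let $\hat p$ be the empirical law
of $(\pi_X,\pi_Y)$ over all ordered quadruples of distinct observations. Let
$\hat\varepsilon$ be the total variation distance between $\hat p$ and the
product of its two margins. The permutation test at level $\alpha_0\in(0,1)$
rejects if at most a proportion $\alpha_0$ of the permutations of the
$Y$-sample give a value at least $\hat\varepsilon$.

\begin{corollary}\label{cor:test}
This test has level at most $\alpha_0$. For every dependent law on
$\R^p\times\R^q$, the probability that it fails to reject is at most
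\[
 \frac{C}{\alpha_0\sqrt n\;\delta(X,Y)^{C}} .
\]
\end{corollary}

\begin{proof}
The level follows from permutation invariance under independence. Each entry of
$\hat p$ is an average of indicators over quadruples. Disjoint quadruples give
independent terms, and only a proportion $O(1/n)$ of the pairs of quadruples
intersect. Each entry therefore has variance $O(1/n)$, and
$\E|\hat\varepsilon-\varepsilon|\le C_0/\sqrt n$ for a constant $C_0$.

Now fix the data and permute the $Y$-sample uniformly. The margins of $\hat p$
do not change, and the mean of $\hat p$ is their product. The images of two
disjoint quadruples have a joint law within $O(1/n)$ of independence, so the
variances are again $O(1/n)$. After enlarging $C_0$, the permutation mean of the
statistic is at most $C_0/\sqrt n$. By Markov's inequality, the test rejects
whenever $\hat\varepsilon\ge C_0/(\alpha_0\sqrt n)$.

If $\varepsilon\ge2C_0/(\alpha_0\sqrt n)$, failure to reject therefore implies
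$|\hat\varepsilon-\varepsilon|>\varepsilon/2$. Thus the probability of failure
is at most $2C_0/(\alpha_0\sqrt n\,\varepsilon)$, and this bound is trivial for
smaller $\varepsilon$. Apply \eqref{eq:main}.
\end{proof}

\section{Discussion}

The smallest sample size whose ranks determine independence is four in every
dimension. For mutual independence, it is enough to record one unrooted quartet
in each coordinate. For random vectors, our proof uses the full orders, because
the dependence within each vector is unrestricted. In both settings, the
induction uses independence of smaller sets of coordinates to save the
additional observations that a direct expansion of a squared discrepancy would
require.

The constants and exponents obtained here deteriorate rapidly with $d$, and we
have not tried to optimise them. In particular, Corollary~\ref{cor:test} is a
statement for fixed dimension. We also do not know whether, for $d\ge3$, some
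fixed linear combination of $t_2,\ldots,t_d$ is positive for every dependent
law. Theorem~\ref{thm:mutual} shows that the first nonzero member of this
sequence is always positive, but it does not give the linear comparison between
different levels that such a combination would need.

\end{document}
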